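\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=0.85in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{An isochron perspective on time-periodicity for one-dimensional
particle systems:\\ the sharp range of interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an interacting particle system on $\Z$ with finite-range rates, every
weak limit point of the law is stationary, by a theorem of Mountford and of
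Ram\'irez and Varadhan. Jahnel and K\"oppl have shown that slowly decaying
interactions can produce time-periodic laws instead. We determine where one
behaviour gives way to the other. Let the influence of a spin at distance $r$
be $O(r^{-\alpha})$. Among systems whose non-zero rates are bounded away from
zero, the classical theorem holds if and only if $\alpha\ge2$. Among all
systems, it holds if and only if $\alpha\ge3$. Neither reversibility nor
translation invariance is assumed. Both positive statements follow from one
criterion on the square roots of the rates. For $\alpha<3$ we obtain periodic
laws by constructing a random periodic solution and a random isochron map,
whose level sets carry these laws.
\end{abstract}

\section{Introduction}

Noise makes every finite oscillator lose track of time. A continuous-time
Markov chain on a finite set may run through a cycle very regularly, but its
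phase diffuses and its law converges. In an infinite system the components can
correct each other, and the law may oscillate for ever although the rates do
not depend on time. It is a basic problem in the theory of interacting
particle systems \cite{Lig} to decide how much interaction this requires.

On the lattice $\Z$, finite range is not enough. Mountford \cite{Mou} and
Ram\'irez and Varadhan \cite{RV} proved that all weak limit points of the law
are then stationary. An extension to exponentially decaying interactions is
given in the preprint \cite{JK3}. In the other direction, Jahnel and K\"ulske
\cite{JKu}, following a proposal of Maes and Shlosman \cite{MS}, constructed
periodic laws in dimension at least three. Jahnel and K\"oppl \cite{JK2}
carried this construction over to $\Z$, using couplings $r^{-\alpha}$ with
$1<\alpha<2$. They also excluded periodic laws for $\alpha>2$, provided that
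the rates are uniformly positive and that there is a reversible Gibbs measure
with a short-range specification \cite{JK1}. Question (Q1) of \cite{JK2} asks
under which conditions on the generator all limit points are stationary. To
our knowledge, the answer for general systems on $\Z$ was not known for any
power law with $\alpha\ge2$.

We approach the question through the notion of phase. Near a deterministic
limit cycle, the \emph{isochron map} assigns to each point its asymptotic
phase, which grows at unit speed along trajectories \cite{Guc}. For noisy
oscillators one can require this on average, which leads to the equation
$\cL\phi=1$ and to sections of constant mean return time \cite{SP,CLT}. Engel
and Kuehn \cite{EK} introduced a pathwise version for stochastic differential
equations. Their \emph{random isochrons} are the stable sets of a random
periodic solution, and they are the level sets of a map that grows at unit
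speed for each realization of the noise. We borrow this terminology. In
\cite{EK} the map depends on the noise. For a particle system we look for one
that depends on the configuration alone, since its level sets then carry a
periodic family of laws. We obtain it as a limit of averaged phases of larger
and larger finite oscillators, each corrected by the next one. We also prove
that, if the interactions decay any faster, the dynamics forgets every phase.

We say that a system has \emph{decay exponent} $\alpha$ if changing one spin
at distance $r$ changes a rate by $O(r^{-\alpha})$; see
Definition~\ref{def:decay}. Our results are as follows.

\begin{thmA}
Consider interacting particle systems on $\Z$ with a finite spin space,
bounded rates and decay exponent $\alpha>1$.
\begin{enumerate}
\item Suppose that $\alpha\ge2$ and the non-zero rates are bounded away from
zero, or that $\alpha\ge3$. Then, for every initial law $\mu$, all weak limit
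points of $\mu P_t$ as $t\to\infty$ are stationary. In particular, there is no
non-constant periodic orbit of laws and no random isochron map.
\item For every $\alpha<3$ there is a system on $\{0,1\}^\Z$, with strictly
positive single-site flip rates, which has a random periodic solution and a
random isochron map. The isochrons carry mutually singular laws $\mu_s$,
$s\in\R/\Z$, with $\mu_sP_t=\mu_{s+t}$. There is also a system with
translation-invariant rates that has such a family of laws.
\end{enumerate}
\end{thmA}

For $1<\alpha<2$, the example of \cite{JK2} has decay exponent $\alpha$ and
non-zero rates bounded away from zero, as we check in the appendix. Hence both
thresholds in the first statement are sharp, and both critical cases are
decided.

Several ingredients have antecedents. Comparing the process with a slightly
accelerated copy goes back to \cite{Mou,RV}. Control of boundary terms by
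increments along a sequence of boxes is familiar from \cite{HS}, and squared
variations govern the uniqueness of $g$-measures in \cite{JO}. Our step here
is a closed system of inequalities for Hellinger distances on boxes. In the
construction, signals travel faster than linearly for the same reason as in
long-range first-passage percolation with $\alpha<3$ \cite{CD}, and the
recursion that organizes them is of the kind used in \cite{Bis}. The tolerance
of Gray codes to unsettled bits is well known in circuit design; see
\cite{FFL}.

Section~\ref{sec:finite} compares averaged and pathwise isochronicity for
finite systems, and Section~\ref{sec:frame} fixes the framework.
Section~\ref{sec:loss} proves the first statement of Theorem~A, which is
contained in Theorem~\ref{thm:loss} and Corollary~\ref{cor:loss}. The second
statement is Theorem~\ref{thm:iso} together with Corollary~\ref{cor:TI} in
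Section~\ref{sec:iso}. A short conclusion and the appendix follow.

\section{Isochronicity and the finite case}\label{sec:finite}

Let $(\eta_t)$ be a Markov process on a space $\cX$ with semigroup $(P_t)$.
The following is the noise-independent form of the identity that characterizes
the isochron map in \cite{EK}.

\begin{defn}[Random isochron map]
A measurable map $\xi:\cX\to\R/p\Z$, $p>0$, is a \emph{random isochron map} if
there is a stationary law $\pi$ such that the process started from $\pi$
satisfies
\[
\xi(\eta_t)=\xi(\eta_0)+t\quad\text{almost surely, for every }t\ge0.
\]
The level sets of $\xi$ are called \emph{isochrons}.
\end{defn}

\begin{prop}\label{prop:isoper}
If there is a random isochron map, then there is a law $\mu$ for which
$t\mapsto\mu P_t$ is periodic and not constant.
\end{prop}

\begin{proof}
Under $\pi$ the law of $\xi$ is invariant under rotations, hence uniform. Let
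$g(u)=1+\cos(2\pi u/p)$, and let $\mu$ have density $g(\xi)$ with respect to
the stationary law. For the stationary process and bounded $f$,
\[
(\mu P_t)(f)=\E\big[g(\xi(\eta_0))f(\eta_t)\big]
=\E\big[g(\xi(\eta_t)-t)f(\eta_t)\big].
\]
So $\mu P_t$ has density $g(\xi-t)$.
\end{proof}

A finite chain therefore has no random isochron map. It can, however, be
isochronous on average.

\begin{ex}\label{ex:counter}
Take $M$ independent counters with values in $\Z_N=\Z/N\Z$, each advancing by
one at rate $N/M$. Let $\phi\in\R/\Z$ be their sum divided by $N$. The lift of
$\phi$ to $\R$ satisfies $\cL\phi=1$, where $\cL$ is the generator, and a full
turn takes mean time one from every state. The deviation
$\phi(\eta_t)-\phi(\eta_0)-t$ is a martingale with variance $t/N$. Thus $\phi$
behaves like a random isochron map for times much shorter than $N$.
\end{ex}

With bounded rates, an interval of $n$ sites can keep its phase in this way
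for a time of order $n$. If the phase can be compared with that of a larger
interval in a much shorter time, it can be corrected before it is lost.
Sections~\ref{sec:loss} and~\ref{sec:iso} decide when such a correction is
possible.

\section{Particle systems with long-range dependence}\label{sec:frame}

\subsection{Generators and decay of the interaction}

Let $S$ be finite, let $\cX=S^\Z$ carry the product topology, and fix an
integer $R\ge0$. For $\zeta\in S^{R+1}$, let $\eta^{x,\zeta}$ be obtained from
$\eta$ by writing $\zeta$ on the sites $x,\dots,x+R$. We consider generators
\begin{equation}\label{eq:gen}
\cL f(\eta)=\sum_{x\in\Z}\sum_{\zeta}c_x(\eta,\zeta)
\big(f(\eta^{x,\zeta})-f(\eta)\big)
\end{equation}
acting on local functions. The rates $c_x(\cdot,\zeta)\ge0$ are always assumed
to be continuous and uniformly bounded. Single-site updates correspond to
$R=0$.

\begin{defn}[Decay exponent]\label{def:decay}
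The system has \emph{decay exponent} $\alpha$ if there is a constant $C$ such
that
\begin{equation}\label{eq:decay}
|c_x(\eta,\zeta)-c_x(\eta',\zeta)|\le C|x-y|^{-\alpha}
\end{equation}
for all $x\ne y$, all $\zeta$, and all $\eta,\eta'$ that differ only at $y$.
\end{defn}

For $\alpha>1$, the closure of $\cL$ generates a Feller semigroup $(P_t)$, and
the associated process is the unique solution of the martingale problem
\cite[Chapter~I, Sections~3 and~5]{Lig}. Its laws $\mu_t=\mu_0P_t$ solve the
forward equation
\begin{equation}\label{eq:forward}
\mu_t(f)=\mu_0(f)+\int_0^t\mu_s(\cL f)\rmd s\quad\text{for all local }f.
\end{equation}
Since $\cL f$ is continuous, $t\mapsto\mu_t(f)$ is continuously differentiable
for every solution of \eqref{eq:forward}.

The quantity that decides the long-time behaviour is the variation of the
\emph{square roots} of the rates,
\[
v(r)=\sup_{x,\zeta}\ \sup\Big\{\big|\sqrt{c_x(\eta,\zeta)}-
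\sqrt{c_x(\eta',\zeta)}\big|:\ \eta=\eta'\text{ on }[x-r,x+r]\Big\}.
\]
Our criterion is
\begin{equation}\label{eq:H}
v(r)=O(1/r)\quad\text{as }r\to\infty.
\end{equation}

\subsection{Random periodic solutions}\label{sec:rps}

The systems of Section~\ref{sec:iso} are given by countably many local maps.
Each map reads finitely many spins and changes at most one, and each site can
be changed by only finitely many maps. The maps are applied at the points,
called \emph{marks}, of independent Poisson processes on $\R$. We write
$\omega$ for the collection of marks and $\theta_t$ for the time shift. A
\emph{trajectory} is a right-continuous path that changes only at the marks,
according to the corresponding maps. A trajectory adapted to the marks solves
the martingale problem.

The next notion is that of \cite{ZZ}, used in \cite{EK}, except that we let
the null set depend on the phase.

\begin{defn}[Random periodic solution]
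A \emph{random periodic solution} of period one is a measurable map
$(s,\omega)\mapsto\psi(s,\omega)\in\cX$, depending only on the marks up to
time $0$, such that $\psi(s+1,\omega)=\psi(s,\omega)$ and, for every $s$, the
path $t\mapsto\psi(s+t,\theta_t\omega)$ is almost surely a trajectory.
\end{defn}

\section{Loss of the phase}\label{sec:loss}

\subsection{Hellinger distances on boxes}

Let $\Lambda_n=\{-n,\dots,n\}$, and identify $\sigma\in S^{\Lambda_n}$ with
its cylinder set. For laws $\mu,\nu$ on $\cX$ put
\[
H_n=H_n(\mu,\nu)=1-\sum_{\sigma\in S^{\Lambda_n}}\sqrt{\mu(\sigma)\nu(\sigma)}.
\]
Then $0\le H_n\le H_{n+1}\le1$, and the total variation distance of the
marginals on $\Lambda_n$ is at most $\sqrt{2H_n}$. For continuous $g\ge0$,
define $D_n(g)\ge0$ by
\[
D_n(g)^2=\sum_{\sigma}\sqrt{\mu(\sigma)\nu(\sigma)}\,
\Big(\sqrt{\mu(g^2\mid\sigma)}-\sqrt{\nu(g^2\mid\sigma)}\Big)^2 .
\]
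Here and below, sums that involve conditional expectations run over those
$\sigma\in S^{\Lambda_n}$ with $\mu(\sigma)\nu(\sigma)>0$.

\begin{lem}\label{lem:static}
For $k\ge0$, let $w_k$ be the supremum of $|g(\eta)-g(\eta')|$ over pairs that
agree on $\Lambda_{n+\lfloor2^{k-1}\rfloor}$. Then
\[
D_n(g)\le\sqrt8\,\sum_{k\ge0}w_k\sqrt{H_{n+2^k}-H_n}.
\]
\end{lem}

\begin{proof}
For $k\ge-1$, let $g_k(\eta)$ be the minimum of $g$ over the configurations
that agree with $\eta$ on $\Lambda_{n+\lfloor2^k\rfloor}$. Then $g_k$
increases uniformly to $g$, and
\[
0\le g_k^2-g_{k-1}^2\le2w_kg_k\qquad(k\ge0).
\]
Fix $\sigma$, and put $A=\sqrt{\mu(g^2\mid\sigma)}$ and
$B=\sqrt{\nu(g^2\mid\sigma)}$. Let $p_k,q_k$ be the marginals on
$\Lambda_{n+2^k}$ of the two conditioned measures. As $g_{-1}$ is constant on
$\sigma$, telescoping gives
\[
|A^2-B^2|\le\sum_{k\ge0}2w_k\big\|g_k(p_k-q_k)\big\|_1
\le\sum_{k\ge0}2w_k\big\|\sqrt{p_k}-\sqrt{q_k}\big\|_2\,(A+B).
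\]
The second step uses the Cauchy--Schwarz inequality together with
$\|g_k\sqrt{p_k}\|_2\le A$ and $\|g_k\sqrt{q_k}\|_2\le B$. Hence
$|A-B|\le2\sum_kw_k\|\sqrt{p_k}-\sqrt{q_k}\|_2$. The claim follows from
Minkowski's inequality and the identity
\[
\sum_\sigma\sqrt{\mu(\sigma)\nu(\sigma)}\,\big\|\sqrt{p_k}-\sqrt{q_k}\big\|_2^2
=2(H_{n+2^k}-H_n).\qedhere
\]
\end{proof}

We now advance the phase of one solution gradually and follow its distance
from the original.

\begin{prop}\label{prop:ineq}
Assume \eqref{eq:H}. There is a constant $C_0\ge1$ with the following
property. Let $(\mu_s)$ solve \eqref{eq:forward}, let $h\in C^1([0,t])$ with
$h(0)=0$ and $h'\ge0$, and put $H_n(s)=H_n(\mu_s,\mu_{s+h(s)})$. Then, for
$n\ge1$ and $0\le s_1\le s_2\le t$,
\begin{equation}\label{eq:ineq}
H_n(s_2)-H_n(s_1)\le C_0\int_{s_1}^{s_2}\Big[\sum_{k\ge0}2^{-k}
\big(H_{n+2^k}(s)-H_n(s)\big)+n\,h'(s)^2\Big]\rmd s.
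\end{equation}
\end{prop}

\begin{proof}
Write $\nu_s=\mu_{s+h(s)}$; this family solves the forward equation for
$(1+h')\cL$. An update $(x,\zeta)$ can affect $\Lambda_n$ only if
$-n-R\le x\le n$. It then sends $\sigma\in S^{\Lambda_n}$ to a word $\sigma'$
determined by $\sigma$, $x$ and $\zeta$. The corresponding fluxes are
\[
F=\mu_s\big(c_x(\cdot,\zeta)\mathbf 1_\sigma\big),\qquad
G=(1+h')\,\nu_s\big(c_x(\cdot,\zeta)\mathbf 1_\sigma\big).
\]
For $\eps\in(0,1)$ put
$\rho(\sigma)=\sqrt{(\nu_s(\sigma)+\eps)/(\mu_s(\sigma)+\eps)}$. The forward
equations give
\begin{align*}
\frac{\mathrm d}{\mathrm ds}\sum_\sigma
\sqrt{(\mu_s(\sigma)+\eps)(\nu_s(\sigma)+\eps)}
&=\frac12\sum_{x,\zeta,\sigma}\Big[F\rho(\sigma')+\frac G{\rho(\sigma')}
-F\rho(\sigma)-\frac G{\rho(\sigma)}\Big]\\
&\ge-\frac12\sum_{x,\zeta,\sigma}
\Big(\sqrt{F\rho(\sigma)}-\sqrt{G/\rho(\sigma)}\Big)^2,
\end{align*}
because $F\rho(\sigma')+G/\rho(\sigma')\ge2\sqrt{FG}$.

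Up to constant factors, $F\rho(\sigma)$ is bounded by
$\sqrt{\mu_s(\sigma)(\nu_s(\sigma)+\eps)}$, and $G/\rho(\sigma)$ is bounded by
$\sqrt{\nu_s(\sigma)(\mu_s(\sigma)+\eps)}$. Both terms are therefore bounded,
and both vanish as $\eps\to0$ if $\mu_s(\sigma)\nu_s(\sigma)=0$. We integrate
and let $\eps\to0$. Abbreviating $c=c_x(\cdot,\zeta)$, we obtain
\begin{align}
H_n(s_2)-H_n(s_1)&\le\frac12\int_{s_1}^{s_2}\sum_{x,\zeta,\sigma}
\sqrt{\mu_s(\sigma)\nu_s(\sigma)}
\Big(\sqrt{\mu_s(c\mid\sigma)}-\sqrt{(1+h')\nu_s(c\mid\sigma)}\Big)^2\rmd s
\nonumber\\
&\le\int_{s_1}^{s_2}\sum_{x,\zeta}
\Big(D_n(\sqrt c\,)^2+\|c\|_\infty\,h'(s)^2\Big)\rmd s.\label{eq:mid}
\end{align}
There are $O(n)$ pairs $(x,\zeta)$, which accounts for the last term of
\eqref{eq:ineq}.

For the other term let $d=n+R-|x|\ge0$; each value of $d$ arises from at most
two sites. By \eqref{eq:H} and the boundedness of the rates,
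Lemma~\ref{lem:static} applies to $g=\sqrt c$ with $w_k\le C/(d+2^k)$.
Splitting the sum at $d=2^{\max(k,l)}$ shows that
\[
\sum_{d\ge0}\frac1{(d+2^k)(d+2^l)}\le C\,(1+|k-l|)\,2^{-\max(k,l)}.
\]
With $u_k=2^{-k/2}\sqrt{H_{n+2^k}-H_n}$, it follows that
\[
\sum_{x,\zeta}D_n(\sqrt c\,)^2
\le C\sum_{k,l\ge0}(1+|k-l|)\,2^{-|k-l|/2}u_ku_l\le C'\sum_{k\ge0}u_k^2 .
\]
Inserting this into \eqref{eq:mid} proves \eqref{eq:ineq}.
\end{proof}

\subsection{Main theorem about limit points}

\begin{thm}[The phase is forgotten]\label{thm:loss}
Assume \eqref{eq:H}. There are constants $C$ and $t_0$ such that every
solution of \eqref{eq:forward} satisfies
\[
H_n(\mu_t,\mu_{t+\tau})\le\frac{Cn}{\log\log t}
\quad\text{for all }n\ge1,\ \tau\in[0,1],\ t\ge t_0.
\]
\end{thm}

\begin{proof}
Let $h$ and $H_n(s)$ be as in Proposition~\ref{prop:ineq}, and define
\[
m(a)=\sum_{k\ge0}\min(a,2^{-k}),\qquad
a(s)=C_0\int_0^sh'(r)^2\rmd r,\qquad
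\beta(s)=C_0\int_0^sm(a(r))\rmd r.
\]
We first show that
\begin{equation}\label{eq:super}
H_n(s)\le n\,a(s)+\beta(s)\quad\text{for all }n\ge1,\ s\in[0,t].
\end{equation}
Put $W_n=H_n-na-\beta$ and $W=\max(0,\sup_nW_n)\le1$. Each $W_n$ is continuous
and $W_n(0)=0$. Moreover,
\[
H_{n+2^k}-H_n\le\min(2^ka,1)+W-W_n .
\]
For $2^ka\le1$ this follows from $W_{n+2^k}\le W$, and otherwise from
$H_{n+2^k}-H_n\le1$. So \eqref{eq:ineq} yields
\[
W_n(s_2)-W_n(s_1)\le2C_0\int_{s_1}^{s_2}(W-W_n)\rmd s .
\]
If $W_n(s_2)>0$, we take for $s_1$ the last zero of $W_n$ before $s_2$ and
find $W_n(s_2)\le2C_0\int_0^{s_2}W\rmd s$. The same bound then holds for
$W(s_2)$. Gronwall's lemma gives $W=0$, which is \eqref{eq:super}.

Now write $u=t-s+e$ and $Z=\log\log(t+e)$, and choose
\[
h'(s)=\frac{\tau}{Z\,u\log u}.
\]
Then $h(t)=\tau$ and $a(s)\le C_0/(Z^2u\log^2u)$. The function $m$ is
increasing, and $m(a)\le a(3+\log_2(1/a))$ for $0<a\le1$. For large $t$ we
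therefore have
\[
\beta(t)\le\frac C{Z^2}\int_e^{t+e}\frac{\log Z+\log u}{u\log^2u}\rmd u
\le\frac{C(\log Z+Z)}{Z^2}\le\frac{2C}Z .
\]
Since $a(t)\le C_0/Z^2$, the assertion follows from \eqref{eq:super} at $s=t$.
\end{proof}

\begin{cor}\label{cor:loss}
The first statement of Theorem~A holds.
\end{cor}

\begin{proof}
By \eqref{eq:decay} and continuity, changing all spins at distance greater
than $r$ changes a rate by $O(r^{1-\alpha})$. For arbitrary $c,c'\ge0$ we have
$|\sqrt c-\sqrt{c'}|\le\sqrt{|c-c'|}$, so \eqref{eq:H} holds if $\alpha\ge3$.
For $c,c'\in\{0\}\cup[c_0,\infty)$ with $c_0>0$ we have
$|\sqrt c-\sqrt{c'}|\le|c-c'|/\sqrt{c_0}$, so in that case \eqref{eq:H} holds
if $\alpha\ge2$.

Let $\mu_{t_j}\to\mu_*$ weakly with $t_j\to\infty$, and let $\tau\in[0,1]$.
Then $\mu_{t_j+\tau}\to\mu_*P_\tau$ by the Feller property, while
$\mu_{t_j+\tau}\to\mu_*$ by Theorem~\ref{thm:loss}. Hence $\mu_*$ is
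stationary. Every point of a periodic orbit is a limit point, so periodic
orbits are constant. Proposition~\ref{prop:isoper} then excludes random
isochron maps.
\end{proof}

\begin{remark}
The sum in \eqref{eq:ineq} is the generator of an increasing random walk that
jumps by $2^k$ at rate $2^{-k}$. In time $u$ this walk typically covers a
distance of order $u\log u$. The critical exponents are included in the
theorem because $\int^\infty\mathrm du/(u\log u)$ still diverges.
\end{remark}

\section{Random isochrons}\label{sec:iso}

We turn to the second statement of Theorem~A. It suffices to treat
$2<\alpha<3$. Put $z=\alpha-2$ and fix an integer $J$ with
\begin{equation}\label{eq:J}
J(1-z)\ge60 .
\end{equation}
The spins take values in $\{0,1\}$. The system consists of blocks, each built
from a large parameter $b$ which is a power of two. Constants may depend on
$\alpha$ and $J$ but not on $b$. We set
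\[
\ell=(\log b)^2,\qquad N=b^{J+17}.
\]
On $\Z_N$ and $\R/\Z$, the symbol $|\cdot|$ denotes the distance to $0$. For a
function $f$ of the configuration we write $f(t)$ for $f(\eta_t)$.

A \emph{cell}, or $0$-box, is an interval of $b^2$ sites. A \emph{$j$-box} is
a union of $b$ consecutive $(j-1)$-boxes, its \emph{children}. Its cells are
numbered $1,\dots,b^j$. Every site of a block has \emph{noise marks} at rate
$2e^{-b}$, which overwrite the spin by a fair coin. They make all flip rates
positive. Sites that are given no further role have only these marks.

A family of events holds \emph{with overwhelming probability} (w.o.p.) if the
complements have probability $O(b^{-A})$ for every $A$. This property survives
intersections of polynomially many events with uniform bounds. By $I$ we
denote a deterministic time interval whose length is at most a fixed power of
$b$. W.o.p.\ a block has no noise mark during $I$, and we include this
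condition in all such events.

\subsection{Fast transmission}

Let $B$ be a $j$-box, $0\le j\le J$, and let $\kappa\in\{3,21\}$. A
\emph{source of reach $\kappa$} for $B$ is a family $F_1,\dots,F_{b^j}$ of
$\{0,1\}$-valued functions that depend on pairwise disjoint sets of sites, all
within distance $b^{j+\kappa}$ of every site of $B$. Put
\[
T_{j,\kappa}=b^{\,jz+\alpha\kappa}.
\]
A \emph{port} for this source is a further site of $B$ with two kinds of
marks.
\begin{itemize}
\item At rate $1/T_{j,\kappa}$ it is \emph{reset} to $0$.
\item At rate $b^{-j}/T_{j,\kappa}$ it \emph{reads} $F_y$ for a uniformly
chosen $y$. It becomes $1$ if $F_y=1$ and is left unchanged otherwise.
\end{itemize}
Any other spin influences at most one $F_y$. It therefore changes the flip
rate of the port by at most
\begin{equation}\label{eq:port}
b^{-2j}/T_{j,\kappa}=(b^{j+\kappa})^{-\alpha}.
\end{equation}
So ports satisfy \eqref{eq:decay} with $C=1$.

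\begin{lem}[Receivers]\label{lem:rec}
Let $b$ be large. For every source of reach $\kappa$ for a $j$-box $B$, there
is a network of $2^j$ layers of ports, each with $b$ ports in every cell of
$B$, with the following properties. Each layer reads only the source and
earlier layers. Each cell $y$ has a $\{0,1\}$-valued output $G_y$, a function
of its ports. W.o.p., for all $t\in I$ and $c\in\{0,1\}$,
\begin{equation}\label{eq:rec}
F_y=c\ \text{ on }[t-2\ell T_{j,\kappa},t]\text{ for all }y
\quad\Longrightarrow\quad G_y(t)=c\ \text{ for all }y .
\end{equation}
The event in question depends only on the marks of the ports, and on it
\eqref{eq:rec} holds however the source varies in time.
\end{lem}

\begin{proof}
We construct these \emph{receivers} together with auxiliary \emph{collectors}.
A collector on a $j$-box has $2^j-1$ layers, and one input and one output in
each cell, both functions of the spins in that cell. W.o.p.\ it has two
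properties for all $t\in I$:
\begin{itemize}
\item if some input equals $1$ throughout $[t-T_{j,3},t]$, then all outputs
equal $1$ at time $t$;
\item if all inputs equal $0$ throughout $[t-T_{j,3},t]$, then all outputs
equal $0$ at time $t$.
\end{itemize}
For $j=0$ we take the output to be the input.

\emph{From a collector to a receiver on a $j$-box.} Write $T=T_{j,\kappa}$.
Place $b$ ports for the source in every cell, and use their maximum as the
input of a collector. A given port has a reading mark in $[iT,(i+1)T]$ and no
reset in $[iT,(i+3)T]$ with probability
\[
(1-e^{-b^{-j}})\,e^{-3}\ge b^{-j}/50 .
\]
There are $b^{j+1}$ ports, so the probability that none has this property is
at most $e^{-b/50}$. W.o.p.\ there is thus such a port for every relevant
integer $i$. If the source equals $1$ on $[t-3T,t]$, choose $i$ with
$t\in[(i+2)T,(i+3)T]$. The corresponding port equals $1$ throughout $[t-T,t]$.

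Further, since $e^{-\ell/2}$ decays faster than any power of $b$, w.o.p.\
every port is reset in every relevant interval of length $\ell T$. If the
source equals $0$ on $[t-(\ell+1)T,t]$, then all ports equal $0$ throughout
$[t-T,t]$. As $T\ge T_{j,3}$, the collector gives \eqref{eq:rec} in both
cases.

\emph{From $j$-boxes to a collector on a $(j+1)$-box.} Put a collector on each
child. Let $F_y$ be the maximum, over the children, of the outputs in their
$y$-th cells. This is a source of reach $3$ for every child. Put a receiver
for it on each child, and use the outputs of these receivers. The number of
layers is $(2^j-1)+2^j$. The total delay is
\[
(1+2\ell)\,T_{j,3}\le b^z\,T_{j,3}=T_{j+1,3}
\]
for large $b$. Each step uses polynomially many networks from the previous
step, on a time interval of polynomial length. This closes the induction.
\end{proof}

Numbers are stored and transmitted in the reflected Gray code
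$\Gamma:\Z_{2^p}\to\{0,1\}^p$, where $\Gamma(a)$ is the bitwise sum modulo two
of $a$ and $\lfloor a/2\rfloor$. This map is a bijection. Cyclically
consecutive numbers have codes that differ in exactly one bit. The leading
$p-i$ bits of $\Gamma(a)$ form the Gray code of
$\lfloor a/2^i\rfloor\in\Z_{2^{p-i}}$.

Given a source $V_1,\dots,V_{b^j}$ with values in $\Z_{2^p}$, where
$p=O(\log b)$, we use one receiver for each bit of $\Gamma(V_y)$. The
\emph{value received} in a cell is $\Gamma^{-1}$ of its $p$ outputs.

\begin{lem}\label{lem:gray}
Suppose that \eqref{eq:rec} holds at time $t$ for all $p$ receivers. If all
$V_y$ stay within distance $\eps\ge1$ of some $a\in\Z_{2^p}$ during
$[t-2\ell T_{j,\kappa},t]$, then every value received at time $t$ is within
distance $5\eps$ of $a$.
\end{lem}

\begin{proof}
Choose $i$ with $2\eps\le2^i<4\eps$. If $i\ge p$ there is nothing to prove.
Otherwise the arc of radius $\eps$ around $a$ meets at most two dyadic
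intervals of length $2^i$, and they are adjacent. Their leading $p-i$ code
bits differ in at most one place, and all other leading bits are received
correctly. The received value therefore lies in one of these intervals.
\end{proof}

\subsection{Reading the averaged isochron function}

The phase $\phi$ of Example~\ref{ex:counter} depends on all the counters. To
use it in a source, we need many approximations of it that depend on disjoint
sets of sites.

A finite system with noise marks has almost surely exactly one trajectory
defined for all $t\in\R$. Indeed, arbitrarily far in the past there is a
string of consecutive noise marks that overwrites every site. This trajectory
is adapted, and it is stationary if the rules do not depend on time. The next
statement refers to it.

\begin{prop}\label{prop:clock}
For large $b$, there is an autonomous system on $b^{18}$ consecutive $J$-boxes
that satisfies \eqref{eq:decay} with $C=1$, together with $\R/\Z$-valued
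functions $\phi,\Phi_1,\dots,\Phi_{b^J}$, such that
\begin{enumerate}
\item $\Phi_y$ depends only on the $y$-th cells of the $J$-boxes;
\item $\phi(0)$ is uniformly distributed on $N^{-1}\Z/\Z$;
\item w.o.p., $|\Phi_y(t)-\phi(0)-t|\le2/b$ for all $y$ and all
$|t|\le2b^{J+5}$.
\end{enumerate}
\end{prop}

\begin{proof}
The $J$-boxes will be independent copies of one system.

\emph{Step 1: the counters.} In every cell, $\log_2N$ consecutive sites store
the Gray code of a counter in $\Z_N$, which advances by one at rate $1/b$.
Each advance flips a single spin. Condition \eqref{eq:decay} holds at these
sites because $1/b\le(\log_2N)^{-\alpha}$.

Let $\phi$ be the sum of all $b^{J+18}$ counters, divided by $N$. Advances and
noise marks both preserve the uniform law of a counter, which proves the
second statement. The advances form a Poisson process of total rate $N$, as in
Example~\ref{ex:counter}. Over a time $2b^{J+5}$ its standard deviation is
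$\sqrt2\,b^{J+11}$, whereas $N/b=b^{J+16}$. By the exponential maximal
inequality, w.o.p.
\begin{equation}\label{eq:phi}
|\phi(t)-\phi(0)-t|\le1/b\quad\text{for all }|t|\le2b^{J+5}.
\end{equation}

\emph{Step 2: estimates within one $J$-box.} For a box $B$, let
$\Sigma_B\in\Z_N$ be the sum of its counters. For each $j\le J$ and each cell
$y$ we define a function $E_j(y)$ of the spins in that cell, which estimates
$\Sigma_B$ for the $j$-box $B$ containing $y$. Let $E_0(y)$ be the counter
itself.

Let $B'$ be a child of a $j$-box $B$, and write $B'[i]$ for its $i$-th cell.
The functions
\[
V_i=\sum_{B''\text{ child of }B}E_{j-1}(B''[i])-b\,E_{j-1}(B'[i]),
\qquad i=1,\dots,b^{j-1},
\]
form a $\Z_N$-valued source of reach $3$ for $B'$. We install receivers for it
on unused sites of $B'$. For a cell $y$ of $B'$ we put
\[
E_j(y)=b\,E_{j-1}(y)+(\text{value received in }y).
\]
Altogether $O(b\log b)$ sites per cell are used, so there is enough room.

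We claim that, w.o.p.\ throughout $I$,
\begin{equation}\label{eq:err}
|E_j(y)-\Sigma_B|\le e_j:=(11^j-1)\,b^{j+5}
\end{equation}
for all $j$-boxes $B$ and all their cells $y$. This is trivial for $j=0$.
Assume it for $j-1$, on a suitably enlarged interval. The delay of the new
receivers is $2\ell T_{j-1,3}\le b^{j+9}$. The counters of a child advance at
total rate $b^{j-2}$, so the mean number of advances during the delay is at
most $b^{2j+7}$. By the maximal inequality again, w.o.p.\ the number of
advances differs from its mean by at most $b^{j+4}$, for every child and every
relevant interval no longer than the delay.

The means cancel in $\Delta=\Sigma_B-b\,\Sigma_{B'}$. Hence $\Delta$ changes
by at most $2b^{j+5}$ over such an interval. Also $|V_i-\Delta|\le2be_{j-1}$
at all relevant times. By Lemma~\ref{lem:gray}, every value received at time
$t$ is within $10be_{j-1}+10b^{j+5}$ of $\Delta(t)$. Therefore
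\[
|E_j(y)-\Sigma_B|\le11\,b\,e_{j-1}+10\,b^{j+5}=e_j .
\]
This proves \eqref{eq:err}. Note that $e_J\le b^{J+6}$ for large $b$.

\emph{Step 3: averaging over the $J$-boxes.} For the $y$-th cell of a $J$-box
$B$, represent $E_J(B[y])-\Sigma_B$ by an integer in $(-N/2,N/2]$ and truncate
it to $[-b^{J+6},b^{J+6}]$. Call the result $X_{B,y}$. For fixed $y$, the
processes $X_{B,y}(\cdot)$ are stationary, independent and identically
distributed. Let $m_y$ be their mean, and define
\[
\Phi_y=\frac1N\sum_B\big(E_J(B[y])-m_y\big)\in\R/\Z .
\]
This function satisfies the first statement. By \eqref{eq:err} the truncation
is w.o.p.\ inactive throughout $I$, and then
$\Phi_y-\phi=N^{-1}\sum_B(X_{B,y}-m_y)$.

At a fixed time, Hoeffding's inequality shows that the last sum exceeds
$\frac12b^{J+16}$ in absolute value with probability at most $2e^{-b^2/8}$. We
apply this on a time grid of mesh $b^{-J-20}$. The total rate of marks is at
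most $b^{J+20}$, so w.o.p.\ no grid interval contains more than $b$ marks.
Each mark affects one $J$-box and changes the sum by at most $2b^{J+6}$.
Hence, w.o.p., $|\Phi_y-\phi|\le b^{J+16}/N=1/b$ for all $y$ throughout $I$.
Together with \eqref{eq:phi} this gives the third statement.
\end{proof}

\subsection{Main theorem about random isochrons}

Let $b_k=2^{k^2}$ and $Q_k=b_{k-1}$ for $k\ge k_0$, where $k_0$ is large.
\emph{Block $k$} is built with $b=b_k$. It consists of the system of
Proposition~\ref{prop:clock}, which we call its \emph{clock}, and of one more
$J$-box, its \emph{offset box}. We denote the functions of the clock by
$\phi_k$ and $\Phi_{k,y}$. The blocks fill the sites $x\ge1$ in increasing
order of $k$. The sites $x\le0$ have only noise marks, at rate one.

Block $k$ has at most $2b_k^{J+20}$ sites, and $b_{k+1}=2^{2k+1}b_k$. For
large $k_0$, the blocks up to $k+1$ therefore lie in $[1,b_k^{J+21}]$.

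The offset box of block $k$ contains receivers for a $\Z_{Q_k}$-valued source
of reach $21$. Let $O_{k,y}$ be the value received in its $y$-th cell. We
define the corrected phase and the source by
\begin{equation}\label{eq:offset}
\Psi_{k,y}=\Phi_{k,y}+\frac{O_{k,y}}{Q_k},\qquad
V_{k,y}=\big\lfloor Q_k(\Psi_{k+1,y}-\Phi_{k,y})\big\rfloor,
\qquad y=1,\dots,b_k^J .
\end{equation}
The function $V_{k,y}$ depends only on the $y$-th cells of the $J$-boxes in
blocks $k$ and $k+1$, so this is indeed a source. By \eqref{eq:J},
\begin{equation}\label{eq:delay}
T_{J,21}\le b^{J+3},\qquad 2\ell\,T_{J,21}\le b^{J+4}.
\end{equation}
The offset thus arrives well within the time for which the clock keeps its
phase. This is the decisive use of $\alpha<3$.

The system is now defined. It has single-site flips with bounded and strictly
positive rates. It has decay exponent $\alpha$ by \eqref{eq:port} and
Proposition~\ref{prop:clock}. Put
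\[
\xi(\eta)=\lim_{k\to\infty}\Psi_{k,1}(\eta)\in\R/\Z
\]
where the limit exists, and $\xi(\eta)=0$ elsewhere.

\begin{thm}[Random periodic solution and isochron map]\label{thm:iso}
The system has a random periodic solution $\psi$ such that, for every $s$,
almost surely
\begin{equation}\label{eq:isoid}
\xi\big(\psi(s+t,\theta_t\omega)\big)=s+t\pmod 1\quad\text{for all }t\in\R .
\end{equation}
The laws $\mu_s$ of $\psi(s,\cdot)$, $s\in\R/\Z$, are mutually singular and
satisfy $\mu_sP_t=\mu_{s+t}$. The map $\xi$ is a random isochron map for the
stationary law $\int_0^1\mu_s\rmd s$.
\end{thm}

\begin{proof}
Fix $s$. For $K\ge k_0$, consider the blocks $k_0,\dots,K$, with
$\Psi_{K+1,y}$ in \eqref{eq:offset} replaced by $s+t$ at time $t$. Let
$\eta^{K,s}_t(\omega)$, $t\in\R$, be the unique trajectory of this finite
system. All other sites follow their noise marks only. By uniqueness, on a
shift-invariant set of full measure,
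\begin{equation}\label{eq:cov}
\eta^{K,s}_t(\omega)=\eta^{K,s+t}_0(\theta_t\omega),\qquad
\eta^{K,s+1}=\eta^{K,s}.
\end{equation}
The clock of block $k$ is autonomous, so its path is the same for all
$K\ge k$.

\emph{Step 1: the phases lock.} Let $I_k=[-b_k^{J+5},b_k^{J+5}]$, and let
$\mathcal G_k$ be the event that
\begin{enumerate}
\item[(a)] $|\Phi_{k,y}(t)-\phi_k(0)-t|\le2/b_k$ for all $y$ and all
$t\in2I_k$;
\item[(b)] the event of Lemma~\ref{lem:rec} occurs, with $I=I_k$, for all
receivers in the offset box of block $k$;
\item[(c)] $s-\phi_k(0)$ has distance greater than $5/b_k$ from
$Q_k^{-1}\Z/\Z$.
\end{enumerate}
This event does not depend on $K\ge k$. Conditions (a) and (b) hold w.o.p.
Since $\phi_k(0)$ is uniform, (c) fails with probability at most
$11Q_k/b_k=11\cdot2^{1-2k}$. By the Borel--Cantelli lemma, almost surely
$\mathcal G_k$ occurs for all large $k$.

We claim that on $\mathcal G_k\cap\dots\cap\mathcal G_K$ the trajectory
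$\eta^{K,s}$ satisfies, for all $y$ and all $t\in I_k$,
\begin{equation}\label{eq:lock}
O_{k,y}(t)=\big\lfloor Q_k(s-\phi_k(0))\big\rfloor,\qquad
|\Psi_{k,y}(t)-s-t|\le3/Q_k .
\end{equation}
We argue by downward induction. The second relation is trivially true for the
index $K+1$. If it holds for $k+1$, then $\Psi_{k+1,y}(t)$ is within $3/b_k$
of $s+t$ on $I_{k+1}\supset2I_k$. By (a), the difference
$\Psi_{k+1,y}-\Phi_{k,y}$ stays within $5/b_k$ of $s-\phi_k(0)$ on $2I_k$. By
(c), all $V_{k,y}$ are then equal to $\lfloor Q_k(s-\phi_k(0))\rfloor$ on
$2I_k$. The first relation for $k$ follows from (b) and \eqref{eq:delay}. The
second follows from the first and (a), since $1/Q_k+2/b_k\le3/Q_k$.

In particular, almost surely for all large $k$, the paths of the $\Psi_{k,y}$
on $I_k$ are the same for all $K\ge k$.

\emph{Step 2: the trajectories converge.} From any of its resets onwards, the
path of a port is determined by its marks and by the path of its source from
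that time onwards. Given a time $t$ and a block $l$, go back from $t$ until
every port in the last layers of the offset box has been reset. From there, go
back until every port in the preceding layers has been reset, and continue
through all $2^J$ layers. Let $r_l(t)$ be the time reached. For $t'\ge t$, the
path of block $l$ on $[t,t']$ is determined by the marks of that block and by
the paths of the $\Psi_{l+1,y}$ on $[r_l(t),t']$.

The time $t-r_l(t)$ is a sum of $2^J$ maxima of polynomially many exponential
variables, each of mean at most $b_l^{J+3}$. Hence
$\E[t-r_l(t)]\le b_l^{J+4}$. Fix a negative integer $t$, and define
$t_{k_0}=t$ and $t_{l+1}=r_l(t_l)$. As $t_l$ is independent of the marks of
block $l$,
\[
\E[t-t_k]\le\sum_{l<k}b_l^{J+4}\le b_k^{J+4}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely
$t_k\in I_k$ for all large $k$. For such $k$, Step~1 shows that the paths of
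the blocks $k_0,\dots,k-1$ on $[t,b_k^{J+5}]$ are the same for all $K\ge k$.

Thus, almost surely, $\eta^{K,s}$ is eventually independent of $K$ on every
finite set of sites and every bounded time interval. Each local map involves
finitely many sites, so the limit is a trajectory of the infinite system.

\emph{Step 3: conclusion.} Define
$\psi(s,\omega)=\limsup_K\eta_0^{K,s}(\omega)$, site by site. It depends only
on the marks up to time $0$. By \eqref{eq:cov}, it has period one in $s$, and
the trajectory of Step~2 is $t\mapsto\psi(s+t,\theta_t\omega)$. So $\psi$ is a
random periodic solution. Letting first $K$ and then $k$ tend to infinity in
\eqref{eq:lock} gives \eqref{eq:isoid}.

The trajectory is adapted and hence solves the martingale problem. Its law at
time $t$ is $\mu_{s+t}$, which shows that $\mu_sP_t=\mu_{s+t}$. By
\eqref{eq:isoid}, $\mu_s$ is concentrated on the isochron $\xi^{-1}(s)$. The
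remaining assertions follow.
\end{proof}

\subsection{Isochrons as stable sets}

As in \cite{EK}, the level sets of $\xi$ can be recognized by convergence
under common noise. Here the convergence is in probability and concerns typical
points.

\begin{prop}
Let $\omega'$ agree with $\omega$ after time $0$ and be an independent copy
before. In any metric for the product topology, the distance between
$\psi(s+t,\theta_t\omega)$ and $\psi(s'+t,\theta_t\omega')$ tends to $0$ in
probability as $t\to\infty$ if and only if $s=s'\pmod1$.
\end{prop}

\begin{proof}
At integer times the two configurations have laws $\mu_s$ and $\mu_{s'}$,
which differ unless $s=s'\pmod 1$. Conversely, let $s=s'$ and fix a site. Its
path on $[0,1]$ is described by the marks in $[0,1]$ and a finite list of
successive spin values. This list is a measurable function of $\omega$ with
values in a countable set. Resampling the marks before time $-n$ therefore
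changes it with a probability that tends to $0$ as $n\to\infty$. Shifting time
by the integer $n$ shows that the two paths at this site agree on $[n,n+1]$
with probability tending to one.
\end{proof}

\subsection{Translation-invariant rates}

\begin{cor}\label{cor:TI}
For every $\alpha<3$ there is a system on $\Z$ with six spin values,
translation-invariant single-site rates and decay exponent $\alpha$, which has
mutually singular laws $\mu_s$, $s\in\R/\Z$, with $\mu_sP_t=\mu_{s+t}$.
\end{cor}

\begin{proof}
Let $c_x$, $x\ge1$, be the flip rates constructed above. They depend only on
sites to the right of $0$. In block $k$ they are at most $2/b_k$, so
\begin{equation}\label{eq:small}
\|c_x\|_\infty\le2x^{-1/(J+21)}.
\end{equation}
Give every site an additional label in $\{0,1,\#\}$ that never changes. The
\emph{reference labelling} is $0$ on $x\le0$. On $x\ge1$ it is
$\#w_1\#w_2\#\cdots$, where $w_i$ is the binary expansion of $i$.

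For an arbitrary labelling and a site $x$, let $x^-\le x<x^+$ be the nearest
sites labelled $\#$. Suppose that both exist and enclose some $w_i$. Let $x'$
be the site of the reference labelling that lies $x-x^-$ steps after the $\#$
preceding $w_i$. We let the spin at $x$ flip at rate
$c_{x'}(\eta_{\,\cdot\,+x-x'})$. In all other cases its rate is $0$. These
rates are translation invariant.

Changing a spin at distance $r$ changes the rate by at most $r^{-\alpha}$.
Changing labels at distance at least $r$ has no effect if $x^-$ and $x^+$ are
both closer than $r$. Otherwise, before and after the change, the rate is
either $0$ or comes from a word $w_i$ of length at least $r-1$. In the latter
case $x'\ge i\ge2^{r-2}$, and the rate is exponentially small in $r$ by
\eqref{eq:small}. So the rates are continuous and satisfy \eqref{eq:decay}.

With the reference labelling, the spins at $x\le0$ are frozen and those at
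$x\ge1$ evolve as in Theorem~\ref{thm:iso}.
\end{proof}

\begin{remark}
The rates in Theorem~\ref{thm:iso} are positive but not translation invariant,
and the system of Corollary~\ref{cor:TI} has frozen labels. For $\alpha\ge2$
one cannot have both properties. Strictly positive translation-invariant rates
are bounded away from zero by compactness, and then Corollary~\ref{cor:loss}
applies.
\end{remark}

\section{Conclusion}

On the scale of power laws, the theorem of Mountford and Ram\'irez--Varadhan
extends exactly to $\alpha\ge2$ when the non-zero rates are bounded away from
zero, and exactly to $\alpha\ge3$ in general. The two thresholds are instances
of the single condition \eqref{eq:H}. They differ because a small change of a
rate is much easier to detect when the rate itself is close to zero. Between
them, rare long-range transitions are enough to turn phases that are
isochronous on average into a phase that is isochronous along almost every
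path.

The periodic laws constructed here are not translation invariant. We do not
know whether translation-invariant periodic laws exist for every $\alpha<3$.
Nor do we know whether the rate in Theorem~\ref{thm:loss} is optimal at the
critical exponents.

\appendix
\section{The discretized rotator model}

We recall the example of \cite{JK2}. Let $1<\alpha<2$, and divide the circle
into $q$ equal arcs labelled by $S=\Z_q$. For $\eta\in S^\Z$, consider angles
$\vartheta_y$, $y\ne x$, with pair energies
$-\beta|y-y'|^{-\alpha}\cos(\vartheta_y-\vartheta_{y'})$, where each
$\vartheta_y$ is confined to the arc $\eta_y$. For large $q$ this model has a
unique Gibbs measure $\gamma^{\eta,x}$. Put
\[
f_u(\vartheta)=\exp\Big(\beta\sum_{y\ne x}|x-y|^{-\alpha}
\cos(u-\vartheta_y)\Big).
\]
The only transitions are $\eta_x\to\eta_x+1$. If $u_+$ denotes the right end
point of the arc $\eta_x$, their rate is
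\begin{equation}\label{eq:JK}
\gamma^{\eta,x}(f_{u_+})\Big/\int_{\text{arc }\eta_x}\gamma^{\eta,x}(f_u)\rmd u .
\end{equation}
By \cite[Theorem~1.1 and Section~3]{JK2}, this system has a non-constant
periodic orbit of laws if first $\beta$ and then $q$ is chosen large enough.
The following estimate places it in the class considered in Theorem~A.

\begin{prop}
For large $q$, the rates \eqref{eq:JK} are bounded, bounded away from zero,
and have decay exponent $\alpha$.
\end{prop}

\begin{proof}
The functions $f_u$ are uniformly bounded above and away from zero, which
gives the first two claims. Let $k(r)=(1+|r|)^{-\alpha}$, and note that
$k*k\le Ck$. The oscillation $\delta_y(f_u)$ of $f_u$ in the variable
$\vartheta_y$ is at most $Ck(x-y)$.

Changing $\vartheta_{y'}$ changes the conditional energy at $y$ by a function
whose oscillation on an arc is at most $4\pi\beta q^{-1}|y-y'|^{-\alpha}$.
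Dobrushin's interdependence matrix $M$ therefore satisfies
$M_{yy'}\le Cq^{-1}k(y-y')$, with $C$ independent of $q$ and $\eta$. For large
$q$ it follows that $D=\sum_{n\ge0}M^n$ satisfies $D_{yy'}\le Ck(y-y')$.

Let $\eta$ and $\eta'$ differ only at $y'\ne x$. Then the single-site kernels
of the two constrained models differ only at $y'$. Dobrushin's comparison
theorem \cite[Theorem~8.20]{Geo} gives
\[
|\gamma^{\eta,x}(f_u)-\gamma^{\eta',x}(f_u)|
\le\sum_y\delta_y(f_u)\,D_{yy'}\le Ck(x-y'),
\]
uniformly in $u$. Inserting this into \eqref{eq:JK} proves \eqref{eq:decay}.
\end{proof}

\end{document}
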